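\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{{\mathbb C}{\mathbb P}}
\newcommand{\del}{\partial}
\newcommand{\x}{\times}
\newcommand{\can}{{\rm can}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Fillings of unit cotangent bundles]{On symplectic fillings of unit cotangent bundles of non--orientable surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N$ be a closed non--orientable surface of negative Euler characteristic, and let $\xi_\can$ be the canonical contact structure on its unit cotangent bundle $S^*N$. We prove that, up to symplectic deformation, the disk cotangent bundle is the only minimal symplectic filling of $(S^*N,\xi_\can)$. These fillings were previously determined only up to $s$--cobordism. It follows that every exact filling completes to $T^*N$.
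\end{abstract}
\maketitle

\section{Introduction and statement of results}

Let $(Y,\xi)$ be a closed, cooriented contact three--manifold. By a \emph{filling} of $(Y,\xi)$ we mean a compact, connected symplectic four--manifold $(W,\omega)$ with an oriented identification $\del W=Y$ under which $\omega|_\xi>0$. The filling is \emph{strong} if, near $\del W$, the form $\omega$ has a primitive restricting to a positive contact form for $\xi$. It is \emph{exact} if such a primitive exists on all of $W$, and \emph{minimal} if it contains no symplectic $(-1)$--sphere. Two fillings are \emph{deformation equivalent} if, after a diffeomorphism which is the identity on $Y$, their symplectic forms are joined by a path of fillings.

For a closed surface $N$, the disk cotangent bundle $D^*N$ is an exact filling of the unit cotangent bundle $(S^*N,\xi_\can)$. It is a well--known problem whether there is any other. The answer is negative for the sphere, by McDuff~\cite{Mc} and Hind~\cite{Hi}, and for the torus, by Wendl~\cite{We}. For the projective plane $S^*N$ is the lens space $L(4,1)$, which has a second minimal filling~\cite{Mc}.

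Less is known when $\chi(N)<0$. For orientable $N$, Li, Mak and Yasui~\cite{LMY} determined the homology of the exact fillings, and Sivek and Van Horn-Morris~\cite{SV} showed that Stein fillings are $s$--cobordant to $D^*N$ relative to the boundary. For non--orientable $N$, Oba and Ozbagci~\cite{OO} found a planar open book supporting $\xi_\can$. Li and Ozbagci~\cite{LO} then proved that, apart from the case of the projective plane, every minimal filling is $s$--cobordant to $D^*N$ relative to the boundary. For the Klein bottle they deduced uniqueness up to homeomorphism. That deduction is not available for hyperbolic surface groups, and as far as we know even the homeomorphism type of the fillings had not been determined for any surface with $\chi(N)<0$.

We solve the problem for all the non--orientable ones.

\begin{theorem}\label{t:main}
Let $N$ be a closed, connected, non--orientable surface with $\chi(N)<0$. Then:
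\begin{enumerate}
\item Every minimal filling of $(S^*N,\xi_\can)$ is deformation equivalent to $D^*N$. In particular, every filling is orientation preserving diffeomorphic to $D^*N\# r\overline{\CP}^2$ for some $r\geq 0$.
\item If the minimal filling is strong, the deformation can be taken through strong fillings.
\end{enumerate}
\end{theorem}

\begin{cor}\label{c:main}
Let $N$ be as in Theorem~\ref{t:main}.
\begin{enumerate}
\item[(a)] Every minimal strong filling of $(S^*N,\xi_\can)$ is exact, and its completion is exact symplectomorphic to $T^*N$. In particular, it contains an exact Lagrangian copy of $N$ whose inclusion is a homotopy equivalence.
\item[(b)] Every coorientation preserving contactomorphism of $(S^*N,\xi_\can)$ is induced at infinity by an exact symplectomorphism of $T^*N$.
\end{enumerate}
\end{cor}

The proof follows the scheme by which Lisca~\cite{Li} classified the fillings of lens spaces. One compactifies the filling by adding a configuration of curves and determines their homology classes. One then blows down exceptional spheres until Gromov's theory can recognize what is left. Here the first step is provided by Wendl's theorem on planar open books~\cite{We}. The second is a count of the kind introduced in~\cite{PV} and used in~\cite{LO}.

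The last step needs a new argument. Blowing down leaves an arrangement of sections over a disk, as in~\cite{PS}, with a prescribed braid on the boundary. Such data can have infinitely many realizations: planar contact manifolds may have infinitely many Stein fillings~\cite{Ba,Oz}. We double the disk by a reflection and apply Gromov's theorem to the double. This is a closed--curve version of filling by holomorphic disks~\cite{Gr,El}. It yields a hypersurface which meets the arrangement in a very simple tangle, and a linking number shows that the tangle is untwisted. This allows us to push one double point of the arrangement out through the boundary, after which the filling is subcritical.

Our argument does not cover the Klein bottle. It also leaves open the case of orientable surfaces of genus at least two, for which $\xi_\can$ is not planar.

Section~\ref{s:cor} derives the corollary from the theorem. Section~\ref{s:book} describes the open book. In Section~\ref{s:compact} we turn fillings into arrangements, which we analyze in Section~\ref{s:arr}. Section~\ref{s:proof} concludes the proof of Theorem~\ref{t:main}.

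\section{The proof of Corollary~\ref{c:main}}\label{s:cor}

(a) Let $(W,\omega)$ be a minimal strong filling. By Theorem~\ref{t:main} we may assume that $W=D^*N$ and that a path $\omega_s$ of strong fillings joins $\omega$ to the canonical form. Near $\del W$ choose primitives $\lambda_s$ which restrict to positive contact forms for $\xi_\can$. The conditions are convex, so $\lambda_s$ can be chosen smoothly in $s$. The obstruction to extending $\lambda_s$ to a primitive on $W$ lies in
\[
H^2(W,\del W;\R)\cong H_2(N;\R)=0.
\]
We obtain a path of Liouville forms ending at the canonical one. By convexity it may start at any given Liouville form for $\omega$.

Identify the ends of the completions with the symplectization of $(S^*N,\xi_\can)$. The forms then agree outside a compact set. Moser's argument gives an exact symplectomorphism from the completion of $W$ to $T^*N$ which is the identity of the symplectization near infinity. The backward Liouville flow carries the preimage of the zero section into $W$.

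(b) Apply the argument of (a) to $D^*N$, with its boundary identified with $S^*N$ by the given contactomorphism. \qed

\section{A planar open book}\label{s:book}

In this section we describe a planar open book for $\xi_\can$ in coordinates suited to our argument. The existence of such an open book is due to Oba and Ozbagci~\cite{OO}, who used a construction of Johns~\cite{Jo}. From now on $N$ is the connected sum of $k\geq 3$ projective planes, $\zeta=e^{2\pi i/k}$, and the index $j$ is taken modulo $k$.

Let $t$ be the affine coordinate on the Riemann sphere and put $w=(t-1)/(t+1)$. Let $D$ be the closed region of the $w$--plane bounded by an ellipse with foci $\pm1$. It contains the points $t=0,1,\infty$. The circle $|t|=1$ is the imaginary $w$--axis. We take the ellipse so thin that $D$ meets this circle in the arc from $t_-=e^{-i\ep}$ to $t_+=e^{i\ep}$, with $0<\ep<\pi/k$. In the $w$--plane $D$ is convex, with lowest point $t_-$ and highest point $t_+$.

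Let $V=D\x S^2$, with coordinate $u$ on $S^2=\C\cup\{\infty\}$. The \emph{model arrangement} consists of the $2k+2$ sections
\[
O=\{u=0\},\quad O'=\{u=\infty\},\quad P_j=\{u=\zeta^j\},\quad Q_j=\{u=\zeta^jt\}.
\]
Its singular points are $(0,0)$, $(\infty,\infty)$ and the $k$ points $(1,\zeta^j)$. Blow them up and remove tubular neighborhoods of the proper transforms of the sections. The result is a Lefschetz fibration $E\to D$. We allow several critical points in one fiber; their vanishing cycles are disjoint and may be listed in any order.

Let $F$ be the fiber over $t_+$ and let $\phi$ be the monodromy. The surface $F$ is a sphere with $2k+2$ holes, which we name after the sections. Let $v\subset F$ be the curve surrounding the arc $\{e^{i\theta}\mid 0\leq\theta\leq\ep\}$, which joins the holes $P_0$ and $Q_0$. We write $\tau_c$ for the right--handed Dehn twist along a curve $c$.

\begin{prop}\label{p:book}
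The open book $(F,\phi)$ supports $(S^*N,\xi_\can)$.
\end{prop}

The proof uses the following description of the open book of a divide.

\begin{theorem}[A'Campo~\cite{AC}, Ishikawa~\cite{Is}]\label{t:divide}
Let $f$ be a Morse function on a closed surface whose zero set $\Gamma$ is connected and contains all the saddles. Suppose that each component of the complement of $\Gamma$ is a disk containing one extremum. On the tangent bundle put
\[
\Theta(z,p)=f(z)+i\eta\, df_z(p)-\tfrac12\eta^2\kappa(z)\,{\rm Hess}_zf(p,p),
\]
where $\eta>0$ is small, $\kappa$ is a cutoff function near the critical points, and the Hessian is taken in Morse charts. Then $\arg\Theta$ is an open book on the unit tangent bundle. Its page is isotopic to the closure $S$ of the set of unit vectors based on $\Gamma$ and pointing into $\{f>0\}$. Its monodromy is that of the Lefschetz fibration defined by $\Theta$ on the disk bundle, whose critical points are those of $f$.
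\end{theorem}

Ishikawa assumes that the surface is orientable. In the non--orientable case, apply his theorem to the orientation cover with the lifted data. The deck involution acts freely on the tangent bundle and preserves both $\Theta$ and the orientation, so the conclusion descends.

\begin{proof}[Proof of Proposition~\ref{p:book}]
Put $y=u/t$. The involution $(u,y)\mapsto(1/\bar y,1/\bar u)$ covers $t\mapsto\bar t$ and lifts to the blowup of $V$. It interchanges $O$ with $O'$ and $P_j$ with $Q_j$. Its fixed set is the sphere $\{t=|u|^2\}$ blown up at the $k$ real points $u=\zeta^j$. This is a copy of $N$, and it misses the proper transforms of the sections.

The function $f=w|_N$ is Morse, with one minimum, one maximum, and $k$ saddles at level $0$. Its zero set $\Gamma$ consists of the equator $|u|=1$ and the $k$ exceptional circles. It cuts $N$ into two $2k$--gons. Thus Theorem~\ref{t:divide} applies.

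We compare $\Theta$ with $w\colon E\to D$. In complex coordinates in which $N$ is $\R^2$, both maps have the form $z_1z_2$ at the saddles and $z_1$ at the other points of $\Gamma$. In both cases the fiber over $0$ is a neighborhood of $\Gamma$, made of one annulus for each of the $k+1$ circles. So the two fibrations are isomorphic over a neighborhood of $0$, by a map which is the identity on $N$. In both cases the vanishing cycles of the two extrema are the real curves $f^{-1}(\pm\delta)$, for $\delta>0$ small. Hence $S$ is the page of an open book isomorphic to $(F,\phi)$. The coorientation of the pages is immaterial, since $p\mapsto-p$ reverses it and preserves the orientation.

Since $k\geq3$, we can make both polygons regular, right--angled and hyperbolic. Then $\Gamma$ is a union of closed geodesics, and every other geodesic enters $\{f>0\}$ in bounded time. Therefore $S$, with its corners smoothed, is Birkhoff's global section of the geodesic flow~\cite{Bi,Fr}, which is a Reeb flow for $\xi_\can$. Over an edge of $\Gamma$ with arc length $\ell$, the contact form restricts to $S$ as $\cos\psi\,d\ell$, where $\psi\in[0,\pi]$ is the angle with the edge. So it is positive on $\del S$ when $S$ is oriented by its differential. It follows that $S$ is the page of an open book supporting $\xi_\can$. An open book is determined by its page, which finishes the proof.
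\end{proof}

\begin{lem}\label{l:subcritical}
The contact manifold supported by $(F,\phi\tau_v^{-1})$ is also supported by $(F_0,{\rm id})$, where $F_0$ is a sphere with $k+1$ holes.
\end{lem}

\begin{proof}
Slide $P_0$ to $\{u=e^{i\theta}\}$, with $\theta$ slightly less than $\ep$. The point $P_0\cap Q_0$ moves close to the fiber over $t_+$, and its vanishing cycle is $v$. Remove from $D$ a small half--disk around $t_+$ containing this critical value. The monodromy over the remaining disk is conjugate to $\phi\tau_v^{-1}$.

We read off the remaining vanishing cycles in the fiber over $t_-$, where $Q_j$ is at $q_j=\zeta^je^{-i\ep}$. They are:
\begin{itemize}
\item the curve $c_0$ surrounding the union of the segments from $0$ to the $q_j$;
\item the curve $c_\infty$ surrounding the union of the rays from the $q_j$ to $\infty$;
\item for $j\neq0$, the curve $v_j$ surrounding the short arc from $q_j$ to $\zeta^j$.
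\end{itemize}
The segment from $q_0$ to $0$ crosses $c_\infty$ once and misses the other curves. The ray from $q_0$ to $\infty$ crosses $c_0$ once and misses the other curves. So we can destabilize twice, removing $c_\infty$ and $c_0$. After that, for $j\neq0$ the segment from $q_j$ to $0$ crosses $v_j$ once and misses the other remaining curves, so we can remove each $v_j$ as well. Each of the $k+1$ destabilizations merges two holes.
\end{proof}

\section{Compactifications of symplectic fillings}\label{s:compact}

The goal of this section is Theorem~\ref{t:arrangement}, which turns a filling into an arrangement with the same intersection pattern as the model.

A \emph{positive factorization} of a mapping class is a tuple $\mathbf c=(c_1,\dots,c_m)$ of homologically nontrivial simple closed curves such that the class equals $\tau_{c_1}\cdots\tau_{c_m}$. It determines a Lefschetz fibration $W(\mathbf c)$ over the disk. This is a Stein filling of the corresponding contact manifold, and up to deformation through strong fillings it depends only on the Hurwitz class of $\mathbf c$.

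\begin{theorem}[Wendl~\cite{We}, Niederkr\"uger--Wendl~\cite{NW}; see also~\cite{LVW}]\label{t:wendl}
Fix a planar open book supporting $(Y,\xi)$. Every minimal filling of $(Y,\xi)$ is deformation equivalent to $W(\mathbf c)$ for some positive factorization $\mathbf c$ of its monodromy. If the filling is strong, the deformation can be taken through strong fillings.
\end{theorem}

\begin{defi}\label{d:arr}
An \emph{arrangement} is a collection of smooth sections $O$, $O'$, $P_j$, $Q_j$ of $V\to D$ such that:
\begin{itemize}
\item $O$, $O'$ and the $P_j$ are those of the model, and each $Q_j$ agrees with the model near $\del D$;
\item the only intersections are one point common to $O$ and all the $Q_j$, one point common to $O'$ and all the $Q_j$, and one point of $P_j\cap Q_j$ for each $j$;
\item near each of these points there are complex coordinates $(t',u')$, compatible with the orientations and with $t'$ a coordinate on $D$, in which the sections through the point are distinct complex lines.
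\end{itemize}
\end{defi}

Just as the model does, an arrangement determines a Lefschetz fibration with fiber $F$ over $t_+$, and hence a Hurwitz class of tuples of curves in $F$. The vanishing cycle of a singular point surrounds the sections which meet there.

\begin{theorem}\label{t:arrangement}
Every positive factorization of $\phi$ is obtained from an arrangement.
\end{theorem}

We first determine the homology classes of the curves. Regard $O'$ as the outer boundary of $F$, so that each curve encloses a set of holes.

\begin{lem}\label{l:classes}
A positive factorization of $\phi$ consists of $k+2$ curves. They enclose the sets
\[
\{O,P_0,\dots,P_{k-1}\},\qquad \{O,Q_0,\dots,Q_{k-1}\},\qquad \{P_j,Q_j\}\quad(0\leq j<k).
\]
\end{lem}

\begin{proof}
The factorization given by the model has this form. The number of curves enclosing a given hole, or a given pair of holes, depends only on $\phi$~\cite{PV}. So in any positive factorization each inner hole is enclosed by exactly two curves. No curve encloses both $P_i$ and $Q_j$ when $i\neq j$, and every other pair of inner holes is enclosed by exactly one curve.

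Associate to each hole the pair of curves enclosing it. The holes $O,P_0,\dots,P_{k-1}$ give at least four pairs, any two of which share exactly one element. Such pairs have a common element, so one curve encloses all these holes. It encloses no $Q_j$. Likewise, one curve encloses exactly $O$ and the $Q_j$. These are the two curves enclosing $O$.

The curve enclosing both $P_j$ and $Q_j$ is neither of them, and it cannot enclose a hole with a different index. We have now found two curves around each hole, so there are no others.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:arrangement}]
Given $\mathbf c$, identify $W(\mathbf c)\to D$ with $E\to D$ over a collar of $\del D$. Compactify the fibers by attaching a copy of $D\x D^2$ for each hole. We get a Lefschetz fibration by spheres, with $2k+2$ disjoint sections. Each singular fiber consists of two exceptional spheres.

By Lemma~\ref{l:classes}, we can choose one sphere in each singular fiber so that the chosen spheres meet exactly the following sets of sections: $O$ and all the $Q_j$; $O'$ and all the $Q_j$; and $\{P_j,Q_j\}$ for each $j$. Blow them down, using the holomorphic model near each singular fiber. We obtain an $S^2$--bundle over $D$ whose sections intersect as in Definition~\ref{d:arr}.

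The $k+2$ sections $O,O',P_j$ remain disjoint. The group of diffeomorphisms of $S^2$ fixing $k+2\geq3$ points has contractible components. Hence the trivialization given over the collar extends to a trivialization over $D$ in which these sections are constant.
\end{proof}

\section{Arrangements of sections}\label{s:arr}

This section contains the main step of the proof.

\begin{theorem}\label{t:hurwitz}
Every positive factorization of $\phi$ is Hurwitz equivalent to one whose last curve is $v$.
\end{theorem}

By Theorem~\ref{t:arrangement} we may fix an arrangement giving the factorization. We shall use the following result twice.

\begin{theorem}[Gromov~\cite{Gr}, McDuff~\cite{Mc}]\label{t:gromov}
Let $J$ be an almost complex structure on $S^2\x S^2$ tamed by a symplectic form. Suppose that each of the classes $[S^2\x{\rm pt}]$ and $[{\rm pt}\x S^2]$ contains an embedded $J$--holomorphic sphere. Then the $J$--holomorphic spheres in either class are the fibers of a smooth $S^2$--bundle over $S^2$. The two bundles are transverse, and they vary smoothly with $J$.
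\end{theorem}

No genericity is needed. Every $J$--holomorphic curve meets both classes nonnegatively, so neither class can degenerate.

\begin{lem}\label{l:foliation}
There are an almost complex structure $J$ on $V$ and a smooth map $x\colon V\to S^2$ such that:
\begin{enumerate}
\item $(t,x)\colon V\to D\x S^2$ is a diffeomorphism, and the fibers of $t$, the fibers of $x$ and the sections of the arrangement are all $J$--holomorphic;
\item $x=u$ on $O$, on $O'$, on each $P_j$ and on the fiber over $t_+$;
\item for each $t\in\del D$, the diffeomorphism $h_t=x(t,\cdot)$ of $S^2$ preserves the unit circle.
\end{enumerate}
\end{lem}

\begin{proof}
Choose complex structures on $D$ and on the fibers of $t$. We take them standard near $\del D$, and given by the coordinates of Definition~\ref{d:arr} near the singular points. The almost complex structures on $V$ which induce them and make $t$ holomorphic form an affine space. Holomorphicity of a section is an affine condition. A partition of unity therefore gives such a $J$ which makes all the sections holomorphic and is the standard product structure near $\del V$.

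Let $\widehat D$ be the double of $D$, with its reflection $t\mapsto t^*$. On $\widehat D\x S^2$ consider the involution
\[
\sigma(t,u)=(t^*,1/\bar u).
\]
Extend $J$ by requiring $\sigma$ to be antiholomorphic. The extension is smooth, because $J$ is standard near $\del V$. It is tamed by a product form of large area on $\widehat D$.

The set $\{0,\infty,\zeta^0,\dots,\zeta^{k-1}\}$ is invariant under $u\mapsto1/\bar u$. So the corresponding constant sections over $\widehat D$ are holomorphic. By Theorem~\ref{t:gromov} they are leaves of a foliation by holomorphic sections. Let $x$ assign to a point the $u$--coordinate of its leaf over $t_+$. This gives (1) and (2).

The involution $\sigma$ permutes the leaves, and its fixed set is the torus $T=\del D\x\{|u|=1\}$. A leaf which meets $T$ is invariant. An invariant leaf meets each fiber over $\del D$ in a single point, which must lie in $T$. This proves (3).
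\end{proof}

From now on we use the coordinates $(t,x)$ on $V$, and we call the fibers of $x$ \emph{leaves}. Let $H=\{|x|=1\}$, with $x=e^{i\theta}$ on $H$.

\begin{lem}\label{l:arcs}
The section $Q_j$ meets $H$ in a single arc
\[
\gamma_j=\{(g_j(\theta),e^{i\theta})\mid\theta\in I_j\},\qquad I_j=[a_j,\,2\pi j/k+\ep],
\]
where $2\pi(j-1)/k<a_j<2\pi j/k$. The map $g_j$ equals $t_-$ at the left end of $I_j$ and $t_+$ at the right end, and otherwise takes values in the interior of $D$. Along $\gamma_j$ the section $Q_j$ is transverse to the leaves.
\end{lem}

\begin{proof}
Let $f_j\colon D\to S^2$ be the composition of the section $Q_j$ with $x$. On $\del D$ we have $f_j(t)=h_t(\zeta^jt)$. By Lemma~\ref{l:foliation}, this curve crosses the unit circle only at $t_\pm$, and it does so transversely. Moreover $f_j(t_+)=\zeta^je^{i\ep}$, while $f_j(t_-)=e^{ia_j}$ lies strictly between $\zeta^{j-1}$ and $\zeta^j$.

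For $c\notin f_j(\del D)$, the intersection number of $Q_j$ with the leaf $\{x=c\}$ is locally constant in $c$. At $c=\zeta^i$ the leaf is $P_i$, so this number is $1$ if $i=j$ and $0$ otherwise. On the unit circle it is therefore $1$ over the interior of $I_j$ and $0$ outside $I_j$. By positivity of intersections, $Q_j$ meets each leaf of the first kind once and transversely, and it misses the leaves of the second kind.

Consider a leaf over an endpoint of $I_j$. It has no interior intersection with $Q_j$, since such an intersection would persist for nearby leaves outside $I_j$. At the common boundary point, $\del Q_j$ is transverse to $H$ while the leaf lies in $H$. So the two complex tangent lines are distinct, hence transverse.
\end{proof}

In the model the intervals $I_j$ are disjoint, but in general consecutive ones may overlap. We concentrate on $I_0$ and $I_1$. Since $k\geq3$, they can overlap on the circle only in $[a_1,\ep]$.

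Suppose that $a_1\leq\ep$. The path
\[
\theta\mapsto w(g_0(\theta))-w(g_1(\theta)),\qquad a_1\leq\theta\leq\ep,
\]
avoids $0$. Both of its endpoints lie in the open upper half--plane, because $g_1(a_1)=t_-$ and $g_0(\ep)=t_+$. Close it up within that half--plane, and let $m$ be its winding number about $0$. If $a_1>\ep$, put $m=0$. This definition makes sense for any two disjoint arcs of the form given in Lemma~\ref{l:arcs}, and $m$ is constant in families of such pairs.

\begin{lem}\label{l:untwisted}
We have $m=0$.
\end{lem}

\begin{proof}
Let $B=D\x\{|x|\leq1\}$, a four--ball with corners, and let $A=\{t\in\del D\mid |t|\leq1\}$. The boundary $K_j$ of $Q_j\cap B$ is the union of $\gamma_j$ and the arc
\[
\beta_j=\{(t,h_t(\zeta^jt))\mid t\in A\}.
\]
The sections $Q_0$ and $Q_1$ meet in two points, one on $O$ and one on $O'$. Only the first lies in $B$. Hence ${\rm lk}(K_0,K_1)=1$. The same holds for the model, where $x=u$ and $m=0$.

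The set $A$ is an interval, and $h_{t_+}$ is the identity. Contracting $A$ to $t_+$ deforms the family $(h_t)_{t\in A}$ to the constant family, through diffeomorphisms which preserve the unit circle and fix each $\zeta^i$. This moves $\beta_0\cup\beta_1$ by an isotopy to its position in the model. During the isotopy each $a_j$ stays in the range given by Lemma~\ref{l:arcs}.

Extend this isotopy by a generic homotopy of $\gamma_0$ and $\gamma_1$, through graphs over the moving intervals $I_0$ and $I_1$, to the arcs of the model. The two arcs cross each other finitely many times, always with $0<\theta<\ep$. Each crossing is a nondegenerate zero of $w(g_0)-w(g_1)$, viewed as a function of $\theta$ and of the homotopy parameter. Up to universal signs, it changes both $m$ and the linking number by the local degree of that zero. The linking number is the same at the two ends of the homotopy, so $m$ is as well.
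\end{proof}

\begin{lem}\label{l:isotopy}
There is an isotopy $\Phi_s$ of $V$, $0\leq s\leq1$, starting at the identity, such that:
\begin{enumerate}
\item $\Phi_s$ preserves the function $t$ on $\del V$, and it is the identity near the fiber over $t_+$ and near every section other than $Q_1$;
\item on the support of the isotopy, $\Phi_s(Q_1)$ is positively transverse to the leaves;
\item $\Phi_1(Q_1)$ is disjoint from the leaves $\{x=e^{i\theta}\}$ with $0\leq\theta\leq\ep$.
\end{enumerate}
\end{lem}

\begin{proof}
If $a_1>\ep$ we take the constant isotopy. Otherwise we first work in $H'=D\x(0,2\pi/k)\subset H$, which meets only the sections $Q_0$ and $Q_1$.

Fix $b$ with $\ep<b<2\pi/k$. Consider graphs over $[a_1,b]$ which avoid $\gamma_0$ and have the same endpoints as $\gamma_1$. A punctured disk has infinite cyclic fundamental group, so such graphs are classified up to homotopy by $m$. By Lemma~\ref{l:untwisted}, we can deform $\gamma_1$ through such graphs until it stays very close to $t_-$ for all $\theta$ up to some value larger than $\ep$. We can then slide its left endpoint along $\{t_-\}\x(0,2\pi/k)$ until $a_1>\ep$.

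Extend this deformation to a compactly supported isotopy $\Psi_s$ of $H'$. Since the endpoint moves only in the $\theta$--direction, we may assume that $\Psi_s$ preserves $t$ on $\del H'$. We may also assume that it is the identity near $\gamma_0$ and near $\{t=t_+\}$.

Write $x=e^{\rho+i\theta}$. Let $\mu\colon\R\to[0,1]$ be a bump function with $\mu(0)=1$. Define $\Phi_s$ to act as $\Psi_{s\mu(\rho)}$ on the slice with coordinate $\rho$. If the support of $\mu$ is small, then (1) holds. The slices of $Q_1$ which are moved are then $C^1$--close to $\gamma_1$, so their images are still graphs over $\theta$. This gives (2). Property (3) holds by construction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:hurwitz}]
We deform the arrangement in two stages, keeping track of the Hurwitz class.

\emph{First stage.} Let $Q_1^s=\Phi_s(Q_1)$. These surfaces need not be sections of $t$, so we change the fibration as well. The use of holomorphic curves for this purpose is as in~\cite{BO}.

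Embed $V=D\x S^2$ in $\CP^1\x S^2$ using the coordinates $(t,x)$. Choose area forms $\omega_1,\omega_2$ on the factors, and put
\[
\omega=t^*\omega_1+\Lambda\,x^*\omega_2,\qquad\Lambda>0.
\]
Call an almost complex structure \emph{split} if it preserves the tangent planes of both factors and induces their orientations. Split structures are compatible with $\omega$. The structure $J$ is split, and we extend it to a split structure on $\CP^1\x S^2$. By Lemma~\ref{l:isotopy}(2), all the surfaces $Q_1^s$ are symplectic once $\Lambda$ is large.

We claim that there is a smooth family $J_s$ of compatible structures, with $J_0=J$, such that:
\begin{itemize}
\item $Q_1^s$ is $J_s$--holomorphic;
\item $J_s$ is split near $\del V$ and outside $V$;
\item $J_s=J$ outside a thin neighborhood of the part of $Q_1^s$ lying in the support of the isotopy.
\end{itemize}
By Lemma~\ref{l:isotopy}(1) and (2), near $\del V$ the tangent plane to that part of $Q_1^s$ is the graph of an orientation preserving isomorphism between the two factors. Such a graph is complex for a suitable split structure. The remaining choices, first along $Q_1^s$ and then on a neighborhood, lie in contractible spaces. This proves the claim. The other sections of the arrangement remain holomorphic.

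Theorem~\ref{t:gromov} applies to $J_s$, since $\{x=0\}$ and the fibers of $t$ outside $V$ are holomorphic. We get a smooth family of fibrations by $J_s$--holomorphic spheres, which agree with $t$ near $\del V$ and outside $V$. They restrict to fibrations $\Pi_s$ of $V$ over a disk, with $\Pi_0=t$.

Each surface of the deformed arrangement maps with degree one to the base of $\Pi_s$. By positivity of intersections it is a section of $\Pi_s$. The singular points do not change, and the sections through each of them are pairwise transverse complex curves. So the local monodromy at each singular point remains a full twist. The marked points in the fiber over $t_+$ do not move. Therefore the Hurwitz class of the vanishing cycles is independent of $s$.

\emph{Second stage.} We now keep $\Pi_1$ fixed. By Lemma~\ref{l:isotopy}(3) we may assume that $J_1=J$ near the leaves
\[
P_0^\theta=\{x=e^{i\theta}\},\qquad 0\leq\theta\leq\ep.
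\]
These leaves are then sections of $\Pi_1$, and $P_0^0=P_0$. By Lemmas~\ref{l:arcs} and~\ref{l:isotopy}, for $\theta<\ep$ the leaf $P_0^\theta$ meets $Q_0$ once and transversely, and it meets no other section of the deformed arrangement.

Replace $P_0$ by $P_0^\theta$ and let $\theta$ increase from $0$. The Hurwitz class is unchanged, provided that we identify the punctured fibers over $t_+$ by sliding the puncture along the unit circle. As $\theta$ tends to $\ep$, the point $P_0^\theta\cap Q_0$ tends to the boundary point $(t_+,e^{i\ep})$. For $\theta$ close to $\ep$, join its critical value to $t_+$ by a short path. The corresponding vanishing cycle is a small circle around the two punctures $e^{i\theta}$ and $e^{i\ep}$. Under our identification this circle is $v$.

Any vanishing path is the last member of some distinguished system of paths. The theorem follows.
\end{proof}

\section{The proof of Theorem~\ref{t:main}}\label{s:proof}

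By Proposition~\ref{p:book} and Theorem~\ref{t:wendl}, every minimal filling of $(S^*N,\xi_\can)$ is deformation equivalent to $W(\mathbf c)$ for some positive factorization $\mathbf c$ of $\phi$. The deformation is through strong fillings if the filling is strong. This applies in particular to $D^*N$. It therefore suffices to show that all the fillings $W(\mathbf c)$ are deformation equivalent through strong fillings.

By Theorem~\ref{t:hurwitz} we may assume that $\mathbf c=(\mathbf c',v)$, where $\mathbf c'$ is a positive factorization of $\phi\tau_v^{-1}$. Let $(Y',\xi')$ be the contact manifold supported by $(F,\phi\tau_v^{-1})$. Then $W(\mathbf c')$ is a Stein filling of $(Y',\xi')$. The filling $W(\mathbf c)$ is obtained from it by attaching a Weinstein handle along the Legendrian realization of $v$ on a page. The resulting cobordism from $(Y',\xi')$ to $(S^*N,\xi_\can)$ does not depend on $\mathbf c'$.

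By Lemma~\ref{l:subcritical}, $(Y',\xi')$ is also supported by the planar open book $(F_0,{\rm id})$. The identity has only the empty positive factorization, because the number of curves enclosing each hole must be zero. We apply Theorem~\ref{t:wendl} to this open book. It shows that $W(\mathbf c')$ is deformation equivalent, through strong fillings and relative to $Y'$, to the fixed filling $F_0\x D^2$.

Attaching the fixed cobordism along this deformation, we obtain a deformation through strong fillings from $W(\mathbf c)$ to a filling which does not depend on $\mathbf c$. This proves (2) and the first assertion of (1). The second assertion of (1) follows, since every filling is a blowup of a minimal one. \qed

\end{document}
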